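# Monotonicity and scaling of the exact Primordial Power Spectrum in Loop Quantum Cosmology for different regularizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In hybrid Loop Quantum Cosmology (LQC), the non-oscillating vacuum gives a primordial spectrum that is suppressed at low wavenumbers. Calculations with a Pöschl-Teller approximation indicate that the regularization of the Hamiltonian constraint essentially rescales this spectrum by the square root of the critical density. We remove that approximation and turn the indication into an inequality. For the exact kinetically dominated mass of conventional LQC, mLQC-I and mLQC-II, we prove that the suppression factor increases strictly with the wavenumber, from zero to one. We then prove that the rescaled factors of mLQC-I and mLQC-II differ from the conventional one by less than 2.4% and 11%, respectively, at every wavenumber. Similar bounds hold for any common initial data whose amplitude is not growing at the bounce. We also show that the scaling is not exact, and we bound the correction caused by the onset of inflation.

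## I. Introduction

Inflation accounts very well for the anisotropies of the cosmic microwave background, but it does not say how the perturbations were prepared. The question matters most at large angular scales, where the data hint at a lack of power. Loop Quantum Cosmology (LQC) offers a setting in which to address it, because the initial singularity is replaced by a bounce at a critical density $\rho_c$ [1]. In the solutions of phenomenological interest, the kinetic energy of the inflaton dominates from the bounce until inflation starts.

Two choices enter the predictions. One is the regularization of the Hamiltonian constraint, for which the usual options are conventional LQC and the models mLQC-I and mLQC-II [2,3]. The other is the vacuum of the perturbations. In the hybrid approach [4], a preferred state is selected by an asymptotic Hamiltonian diagonalization (AHD) [5], which is closely related to the demand of a non-oscillating (NO) spectrum [6]. Elizaga Navascués and Mena Marugán computed the Primordial Power Spectrum (PPS) of this NO-AHD vacuum by replacing the mass of the perturbations near the bounce with a Pöschl-Teller potential [7].

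Kowalczyk, Mena Marugán and Pawłowski extended that computation to the three regularizations [8]. Their plotted spectra almost coincide when the wavenumber is divided by $\sqrt{\rho_c}$. The approximate mass has errors of up to about 17%, however, and the resulting error in the spectrum was not bounded.

Later work has parametrized the spectrum [9] and tested it against other solvable profiles of the mass [10]. The dependence on the regularization has also been studied numerically for tensor modes [11], and accurate semi-analytic modes are available for mLQC-I with other vacua [12]. To our knowledge, no bound on the effect of the regularization is known that holds for all wavenumbers. Nor has it been shown that the NO prescription gives a spectrum free of oscillations. It removes the phases of the Bogoliubov coefficients, but their norms could still oscillate.

We settle both points for the exact mass, with no transition time and no numerical integration. Our tools have several precedents. The description of one-dimensional scattering by hyperbolic geometry is reviewed in Ref. [13]. General bounds on Bogoliubov coefficients are due to Visser and to Boonserm and Visser [14]. The bounds of that type that we use degenerate in the infrared, which is where power is suppressed, so that region needs a separate argument. Brune, Hale and Paris [15] proved monotonicity in the energy of the logarithmic derivative of outgoing waves, but for repulsive potentials. The hybrid mass corresponds to an attractive one, and we rely instead on its behavior at complex times.

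Section II establishes the properties of the backgrounds that we need. Section III derives their consequences for the modes. In Sec. IV we obtain the PPS, its monotonicity and the scaling bounds, and Sec. V discusses their scope. We work in Planck units.

## II. Effective cosmological background

As in Ref. [8], we neglect the inflaton potential before inflation and set $a=1$ at the bounce. The critical densities of the modified models are $\rho_c^I=\rho_c/[4(1+\gamma^2)]$ and $\rho_c^{II}=4(1+\gamma^2)\rho_c$, where $\gamma$ is the Immirzi parameter. In each model, let $r=a^{-6}$ be the density in units of its own critical value. The post-bounce Friedmann equations are $H^2=\frac{8\pi}{3}\rho(1-r)F$ [3,8], with $F=1$ in conventional LQC and

$$F^{I}=1+\epsilon\,\frac{1-w}{1+w},\qquad F^{II}=\frac{2S^2}{1+2gr+S}.\tag{1}$$

Here $g=\gamma^2$, $\epsilon=g/(1+g)$, $w=\sqrt{1-r}$ and $S=\sqrt{1+4g(1+g)r}$.

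Let $U$ be $8\pi/3$ times the critical density of the model. We introduce $u=a^2$ and the scaled conformal time $x=\sqrt U(\tau-\tau_b)$, which vanishes at the bounce. The hybrid mass is $Us$ [7,8], where

$$s=\frac1{u^2},\qquad \frac{du}{dx}=2W,\qquad W=w\sqrt F .\tag{2}$$

The critical density has disappeared, and both modified models reduce to the conventional one at $g=0$. We therefore use $g$ as an interpolation parameter. All statements below hold for $0\le g\le1/16$, which includes the standard value $\gamma=0.2375$.

For mLQC-II it is convenient to use $\zeta=(S-1)/2\in(0,g]$, in terms of which

$$r=\frac{\zeta(1+\zeta)}{g(1+g)},\qquad W=(1+2\zeta)\frac{(1-\zeta/g)^{1/2}}{(1+\zeta)^{1/2}},\qquad 
\frac{dx}{d\zeta}=-\frac{[g(1+g)]^{1/3}}{6\,\zeta^{4/3}(1+\zeta)^{5/6}(1-\zeta/g)^{1/2}} .\tag{3}$$

In both models, $F$ increases with $g$ at fixed $u$, and we have $1\le F\le 9/8$ and $W<1$. For mLQC-I this follows from Eq. (1) and $W^2\le 2w^2/(1+w)$. For mLQC-II, $\partial_gS=2r(1+2g)/S\ge2r$ gives $\partial_gF>0$. Moreover, $F^{II}=(1+g)(1+2\zeta)^2/[(1+\zeta)(1+g+\zeta)]$ increases with $\zeta$ up to $1+2g$, and $W^2\le(1-\zeta/g)(1+4\zeta)<1$.

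It follows that $u/2-x$ decreases from $1/2$ to a limit that is smallest in conventional LQC. In that model the limit is $x_0=-\frac16B(-\frac13,\frac12)\approx0.2156$, where $B$ is the beta function. Hence

$$\frac1{4(x+1/2)^2}\le s(x)\le\frac1{4(x+1/5)^2}.\tag{4}$$

In conventional LQC we also have $d^2(u^2)/dx^2=8+4r\le12$, so $u^2\le1+6x^2$. Since $F\le9/8$, all three models satisfy $u^2\le1+27x^2/4$, and

$$\int_0^1s\,dx\ge\frac{2}{\sqrt{27}}\arctan\frac{\sqrt{27}}2>0.463 .\tag{5}$$

We measure the departure of a model from conventional LQC by the total difference in scaled conformal time, and by a weighted version of it:

$$D=\frac12\int_1^\infty\Big(\frac1w-\frac1W\Big)du,\qquad D_s=\frac12\int_1^\infty\Big(\frac1w-\frac1W\Big)\frac{du}{u^2}.\tag{6}$$

For mLQC-II, Eq. (3) and Euler's integral for the hypergeometric function [16] (its finite part, in the case of $D$) give

$$\begin{aligned}D&=x_0\Big[(1+g)^{1/3}\,{}_2F_1\big(\tfrac56,-\tfrac13;\tfrac16;-g\big)-1\Big],\\
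D_s&=\tfrac16B\big(\tfrac13,\tfrac12\big)\Big[1-(1+g)^{-1/3}\,{}_2F_1\big(\tfrac16,\tfrac13;\tfrac56;-g\big)\Big].\end{aligned}\tag{7}$$

For mLQC-I we use $1-F^{-1/2}\le(F-1)/2$, the substitution $w=\tanh v$ and Hölder's inequality:

$$D\le\frac\epsilon6\int_0^\infty e^{-2v}\cosh^{2/3}v\,dv\le\frac\epsilon6\Big(\frac29\Big)^{1/3},\qquad D_s\le\frac{\epsilon}{12}.\tag{8}$$

The values for $\gamma=0.2375$ are given in Table I below.

The last property that we need concerns complex times. Let $\Omega$ be the open first quadrant of the $x$ plane. We claim that, in the three models, *the mass continues holomorphically from the positive real axis to $\Omega$, where*

$$\operatorname{Im}s<0,\qquad s=O(|x|^{-2})\quad\text{as } |x|\to\infty.\tag{9}$$

To prove this, we exhibit a parameter domain $\mathcal D$, adjacent to the physical solution, with three properties:

- The function $u$ takes values in the first quadrant.
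- The function $x$ is holomorphic with nonzero derivative.
- The function $x$ extends continuously to the boundary with values outside $\Omega$, except at one point where $u\to\infty$ and $x=u/2+O(1)$.

The map $x^{-1}(\Omega)\to\Omega$ is then proper and locally biholomorphic, so it is a covering. Since $\Omega$ is simply connected, the sheet adjacent to the physical solution provides a global inverse. On it, $s=u^{-2}$ satisfies Eq. (9). As $x$ is real on the physical solution, it is enough to check that $\operatorname{Re}dx\le0$ along the rest of the boundary, starting from the bounce.

For conventional LQC and mLQC-I, we take $\mathcal D$ to be the first quadrant of the $u$ plane. There $-\pi/4<\arg w<\pi/2$. Thus $F=1-\epsilon+2\epsilon/(1+w)$ does not vanish, and its argument lies between $0$ and $-\arg w$. Consequently, $\arg W$ lies between $\frac12\arg w$ and $\arg w$. When $u$ runs from 1 to 0, we have $\arg w=\pi/2$ and hence $\operatorname{Re}W\ge0$. When $u$ runs up the imaginary axis, we have $-\pi/4<\arg w<0$ and hence $\operatorname{Im}W<0$. On both pieces, $dx=du/(2W)$ has nonpositive real part.

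For mLQC-II, we cut the $\zeta$ plane along $(-\infty,-1]$ and $[0,\infty)$. We take $-2\pi<\arg\zeta<0$ and principal arguments for $1+\zeta$ and $1-\zeta/g$. The physical solution is the lower edge of $(0,g]$, and $\arg r<0$ throughout the cut plane. Let $\mathcal D$ be the part where $\arg r>-3\pi/2$, so that $u=r^{-1/3}$ lies in the first quadrant. Its boundary contains the two arcs

$$C_+=\{\xi+i\eta:\ \xi>0,\ \eta=\sqrt{\xi(1+\xi)}\},\qquad C_-=-1-C_+ .$$

By Eq. (3), $dx/d\zeta\ne0$ in $\mathcal D$, and $x$ is finite at $\zeta=g,-1,\infty$. The exceptional boundary point is $\zeta=0$.

Starting at $\zeta=g$, the boundary consists of the lower edge of $(g,\infty)$, the arc $C_-$ from infinity to $-1$, the upper edge of $(-\infty,-1)$, and the arc $C_+$ from infinity to 0. On the two edges, Eq. (3) shows that $dx$ is imaginary. On the two arcs, $u$ runs up the imaginary axis, so we need $\operatorname{Im}W\le0$.

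On $C_-$, the arguments of $1+2\zeta$, $1+\zeta$ and $1-\zeta/g$ lie in $(-\pi,-\frac{3\pi}4)$, $(-\frac{3\pi}4,-\frac\pi2)$ and $(0,\frac\pi4)$, respectively. Therefore $-\frac{3\pi}4<\arg W<-\frac\pi4$.

On $C_+$, the same arguments lie in $(0,\frac\pi4)$, $(0,\frac\pi4)$ and $(-\frac{3\pi}4,0)$. Therefore $\operatorname{Re}W>0$, and $\operatorname{Im}W$ has the sign of $\operatorname{Im}W^2$. Write $W^2=(1-\zeta/g)T$ with $T=4\zeta+1/(1+\zeta)$. On this arc, $\operatorname{Re}T=4\xi+1/(1+2\xi)\ge1$ and $0<\operatorname{Im}T<4\eta$. Hence $\operatorname{Im}W^2<\eta(4-1/g)<0$. This completes the proof of Eq. (9).

## III. Cosmological Perturbations

In terms of the scaled wavenumber $q=k/\sqrt U$, the modes obey

$$\mu''+Q\mu=0,\qquad Q=q^2+s,\tag{10}$$

where the prime denotes $d/dx$. A normalized mode is fixed, up to a phase, by $z=(\mu^*)'/\mu^*$. This point lies in the upper half-plane and satisfies

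$$z'=-(z^2+Q).\tag{11}$$

We give the half-plane the hyperbolic metric $|dz|/\operatorname{Im}z$, with distance $d$. The right-hand side of Eq. (11) generates a rotation about $i\sqrt Q$, so the evolution is an isometry. If $A$ and $B$ are the Bogoliubov coefficients between two modes, with $|B|^2-|A|^2=1$, their Wronskian gives

$$|A|=\frac{|z_1-z_2|}{2\sqrt{\operatorname{Im}z_1\operatorname{Im}z_2}}=\sinh\frac{d(z_1,z_2)}2,\qquad (|B|-|A|)^2=e^{-d(z_1,z_2)}.\tag{12}$$

Let $f=e^{iqx}\chi$ be the solution of Eq. (10) determined by

$$\chi(x)=1-\int_0^\infty\frac{e^{2iqt}-1}{2iq}\,s(x+t)\chi(x+t)\,dt .\tag{13}$$

The kernel is bounded by $1/q$. By Eq. (9), the iteration of this Volterra equation converges for real $x\geq0$ and in $\Omega$. It defines a holomorphic function for which $\chi-1$ and $\chi'$ are uniformly $O(1/|x|)$ at large $|x|$.

We write $m=f'/f=X+iY$. On the real axis, $m$ represents the mode that has positive frequency at late kinetic times. Its distance to the center $i\sqrt Q$ changes only through the motion of that center, and it vanishes at infinity. This gives a form of Visser's bound [14]:

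$$d\big(m(x),i\sqrt{Q(x)}\big)\le\tfrac12\ln\big[Q(x)/q^2\big].\tag{14}$$

We now show that *at the bounce, $X$ is positive and strictly decreasing in $q$, while $Y$ is positive and nondecreasing in $q$.*

Fix $x>0$ and move along the vertical line $x+iy$. Equation (10) gives $\partial_y\operatorname{Re}(f^*f')=|f|^2\operatorname{Im}s<0$, and $f$ and $f'$ decay as $y\to\infty$. Hence $\operatorname{Re}(f^*f')>0$ for all $y\geq0$. In particular, $f$ has no zeros and $X>0$.

On the real axis, $|f|$ therefore increases towards 1, and the Wronskian gives $Y=q/|f|^2>q$. Define $\delta=-\arg\chi$, with the branch that vanishes at infinity. Since $\partial_x\arg f=Y$ and $\partial_y\arg f=X$, we obtain two expressions for this phase at real $x>0$:

$$\delta(x)=\int_x^\infty(Y-q)\,d\tilde x=\int_0^\infty X(x+iy)\,dy .\tag{15}$$

The real solution that vanishes at a point $x_1\ge0$ is $|f|\sin[q(x-x_1)+\delta(x_1)-\delta(x)]$. Its $n$th subsequent zero lies at $q(x-x_1)=n\pi-\delta(x_1)+o(1)$. Compare it with $\sqrt{x-x_1}\,J_0[q(x-x_1)]$, which solves Eq. (10) with the larger mass $1/[4(x-x_1)^2]$. The zeros of $J_0$ lie at $n\pi-\pi/4+o(1)$, and by Sturm's comparison theorem they come earlier. Thus

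$$0<\delta(x)\le\pi/4\qquad(x\ge0).\tag{16}$$

Now take $q_1<q_2$, with solutions $f_1$ and $f_2$. Integrating $(f_1f_2'-f_1'f_2)'=-(q_2^2-q_1^2)f_1f_2$ along the vertical line, we find

$$m_2(x)-m_1(x)=i\,(q_2^2-q_1^2)\int_0^\infty\frac{f_1f_2(x+iy)}{f_1f_2(x)}\,dy .\tag{17}$$

The argument of the integrand is $\int_0^y(X_1+X_2)\,d\tilde y$. By Eqs. (15) and (16), it stays in $[0,\pi/2]$. The right-hand side therefore lies in the second quadrant, so $X_2\le X_1$ and $Y_2\ge Y_1$. These inequalities extend to $x=0$ by continuity.

To see that the first one is strict there, restrict the integral to a fixed unit interval at large $y$. Because $\chi\to1$ uniformly, the argument of the integrand is close to $\delta_1(x)+\delta_2(x)$ on that interval. Its imaginary part thus has a positive lower bound that is independent of $x\in(0,1]$. So $X(0)$ decreases strictly with $q$. Being nonnegative for all $q$, it is positive. This proves the claim.

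We also need bounds on $|m(0)|$ that do not degenerate in the infrared. On the real axis, $R=|f|$ satisfies $R''=(Y^2-Q)R\ge-sR$. With $b=x+1/5$, Eq. (4) then shows that $\sqrt b\,R'-R/(2\sqrt b)$ is nondecreasing. It tends to zero at infinity, so it is nonpositive, and

$$0<X(x)\le\frac1{2(x+1/5)}.\tag{18}$$

Each of these inequalities confines $m(x)$ to a hyperbolic half-plane. We carry these half-planes back to the bounce by following their real endpoints with Eq. (11). We use $0<Q\le\omega^2$, where $\omega=\sqrt{1+q^2}$.

First take $x_1=1/\omega$. Comparison with the flow for constant $Q=\omega^2$ shows that the interval $(-\infty,0)$ at $x_1$ becomes a finite interval $(-e_-,e_+)$ at the bounce, with $e_-\ge\omega\cot1>0.64\,\omega$. Since $s$ decreases and $x_1\le1$, Eq. (5) gives

$$e_+\ge\int_0^{x_1}Q\,dx\ge x_1(q^2+0.463)\ge0.463\,\omega .$$

As $X(x_1)>0$, the point $m(0)$ lies outside the half-disc that has this interval as its diameter. Hence $|m(0)|\geq0.463\,\omega$.

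Next take $x_1=1/(2\omega)$, where Eq. (18) gives $X\le5\omega/7$. The interval $(-\infty,5\omega/7)$ becomes an interval $(-e_-,e_+)$. Comparison with the flows for $Q=0$ and $Q=\omega^2$ gives $0<e_-\le2\omega$ and $e_+\le\omega\tan(\frac12+\arctan\frac57)<2.07\,\omega$. This time $m(0)$ lies in the closed half-disc. Altogether, for every $q>0$,

$$K^{-1}\le\frac{|m(0)|}{\omega}\le K,\qquad K=2.16 .\tag{19}$$

## IV. Primordial Power Spectrum

Following Refs. [7,8], we end the kinetic epoch with a de Sitter phase of Hubble parameter $H_{inf}$, which starts when $aH=k_{inf}$. The non-oscillating PPS is

$$\tilde{\mathcal P}_s(k)=\frac{H_{inf}^2}{4\pi^2}\,(|B_k|-|A_k|)^2,$$

where $A_k$ and $B_k$ relate the chosen state $z$ to the Bunch-Davies state $z_{BD}$. By Eq. (12), the last factor is $e^{-d(z,z_{BD})}$. We isolate the effect of the bounce in the *suppression factor*

$$P(q)=e^{-d(z,m)}.$$

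At the onset of inflation, Eq. (14) gives $d(m,iq)\le\ln(Q/q^2)\le k_{inf}^2/(W^2k^2)$. Inserting the Bunch-Davies mode in Eq. (12) gives $d(z_{BD},iq)=2\operatorname{arsinh}[k_{inf}^2/(2k^2)]$ at that time. By the triangle inequality, for any state,

$$\left|\ln\frac{4\pi^2\tilde{\mathcal P}_s(k)}{H_{inf}^2\,P(q)}\right|\le\big(1+W^{-2}\big)\frac{k_{inf}^2}{k^2}.\tag{20}$$

Here $W$ is evaluated at the onset of inflation, where it is extremely close to 1. For the value $k_{inf}=2.8\times10^{-3}$ of Ref. [8], this correction is below 0.2% for all $k\ge0.1$.

It remains to specify the state. The NO-AHD mode of Refs. [7,8] solves the mode equation with a mass that is even about the bounce and fitted to the post-bounce evolution. It is the solution that behaves as $e^{-ik\tau}/\sqrt{2k}$ in the remote past. We define our vacuum by the same condition, imposed with the exact even mass $s(|x|)$.

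For conventional LQC and mLQC-II, this is the mass of the actual kinetic contraction. For mLQC-I, it implements the choice made in Ref. [8] of using only post-bounce information. In that case the even extension is only finitely differentiable at the bounce, so the ultraviolet diagonalization holds to finite order, as it does with the piecewise mass of Ref. [8].

From now on, $m$ without an argument stands for $m(0)$, except inside integrals. Time reflection shows that the vacuum is $z=-m^*$ at the bounce. Equation (12) then gives $\sinh(d/2)=X/Y$, or

$$P(q)=\tan^2\frac{\vartheta(q)}2,\qquad \vartheta=\arg m\in\Big(0,\frac\pi2\Big).\tag{21}$$

By Sec. III, $\vartheta$ increases strictly with $q$. In the ultraviolet, Eq. (14) gives $d(-m^*,m)\le\ln(\omega^2/q^2)$, so $P\ge q^2/(1+q^2)$.

In the infrared, $Y'=-2XY$ and Eq. (18) imply $Y(x)\ge Y(0)/(1+5x)$. On the other hand, Eqs. (15) and (16) give $\int_0^{1/q}Y\,dx\le1+\pi/4$. Hence $Y(0)\le9/\ln(1+5/q)$, and Eq. (19) forces $\vartheta\to0$ as $q\to0$.

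We have reached our first main result: **in each of the three regularizations, the exact suppression factor increases strictly with the wavenumber, from 0 to 1.**

Every level $p\in(0,1)$ is therefore attained at a unique wavenumber $k(p)=q(p)\sqrt U$, where $q(p)$ does not depend on the critical density. For the half-power scale,

$$0.4<q(1/2)\le1.\tag{22}$$

The upper bound follows from $P\ge q^2/(1+q^2)$. For the lower bound, note that the odd and even solutions of Eq. (10) have phase shifts $\delta(0)$ and $\delta(0)+\pi/2-\vartheta$. By Sturm's theorem, both shifts increase with the mass. For the mass $1/[4(x+b)^2]$, the quantities $\delta(0)$ and $m$ are

$$\delta_b=qb-\frac\pi4-\arg H_0^{(1)}(qb),\qquad m_b=\frac1{2b}-q\,\frac{H_1^{(1)}(qb)}{H_0^{(1)}(qb)}.$$

Equation (4) thus gives $\vartheta\le\arg m_{1/2}-\delta_{1/2}+\delta_{1/5}$. At $q=0.4$, standard values of the Hankel functions [16] make this $1.085-0.244+0.329<1.18$. The level $P=1/2$ requires $\vartheta=\arccos(1/3)>1.23$, which proves Eq. (22).

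We next compare regularizations at equal $q$. With $u$ as the time variable, Eq. (11) reads $dz/du=-\ell\,(z^2+Q)$, where $\ell=1/(2W)$. The function $Q=q^2+u^{-2}$ is the same in all the models, so the regularization enters only through the lapse $\ell$. Subtract the equations for $m$ at two values of $g$, use that both solutions tend to $iq$, and let the two values coalesce. This gives

$$\partial_g m(0)=\int_1^\infty\partial_g\ell\;(m^2+Q)\,\frac{f^2}{f(0)^2}\,du .\tag{23}$$

The limit is justified by dominated convergence. Indeed, $\partial_g\ell$ is $O[(u-1)^{-1/2}]$ at the bounce and $O(u^{-3})$ at infinity, and the other factors are bounded at fixed $q$.

The factor $f^2/f(0)^2$ is the differential of the backward evolution, which is an isometry. The change of $d(z,m)$ is therefore governed by the component of the vector $m^2+Q$ along the geodesic through the evolved points $z(x)$ and $m(x)$. If this geodesic has real endpoints $e_1$ and $e_2$, its arc length parameter is $\ln|(m-e_1)/(m-e_2)|$. The component has modulus

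$$\Gamma=\frac{2|Q+e_1e_2|}{|e_1-e_2|}=2\sqrt Q\,\sinh\lambda,$$

where $\lambda(x)$ is the distance from $i\sqrt Q$ to the geodesic. For data $z$ held fixed at the bounce, we obtain

$$|\partial_g\ln P|\le\int_1^\infty\Gamma\,|\partial_g\ell|\,du.\tag{24}$$

For the vacuum $z=-m^*$, the two points move symmetrically and the right-hand side is doubled.

There are two ways to bound $\lambda$. The geodesic passes through $m(x)$, so Eq. (14) applies. It is also transported by rotations about $i\sqrt Q$, so $\lambda(x)\le\lambda(0)+\ln(\omega/\sqrt Q)$. If $e^{\lambda(0)}\le L$, these two bounds give

$$\Gamma\le\frac sq,\qquad \Gamma\le L\omega-\frac{Q}{L\omega}.\tag{25}$$

Together they imply $\Gamma\le L$ at all times and all wavenumbers. Indeed, if $s/q>L$, then $q<1/L$ and $Q>Lq$. Hence $L\omega(\omega-1)\le Lq^2<q<Q/L$, and the second bound is smaller than $L$.

For the vacuum, the geodesic at the bounce is the semicircle $|z|=|m|$. Thus $\lambda(0)=|\ln(|m|/\omega)|$, and Eq. (19) allows $L=K$ along the whole interpolation. Since $\ell$ is monotone in $g$, integrating Eq. (24) from $0$ to $\gamma^2$ produces the quantities (6).

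This is our second main result: **for $J=I,II$ and every $q>0$, the suppression factor $P^J$ of the modified model and the factor $P$ of conventional LQC satisfy**

$$\boxed{\;\left|\ln\frac{P^{J}(q)}{P(q)}\right|\le\min\Big\{4.32\,D,\ \frac{2D_s}{q}\Big\}.\;}\tag{26}$$

Combined with monotonicity, this gives a precise scaling law for the suppression scale. For every level $p$,

$$k^{J}(p)=\sqrt{\rho_c^{J}/\rho_c}\;k(p')\qquad\text{for some } p' \text{ with }\ |\ln(p'/p)|\le4.32\,D .\tag{27}$$

At $p=1/2$, Eq. (22) allows $4.32\,D$ to be replaced by $5D_s$.

The scaling does not depend on our particular vacuum. Suppose that two models are given the same scaled data $z(q)$ at the bounce, with $\operatorname{Re}z\le0$. This condition says that $|\mu|$ is not growing there. The geodesic through $z$ and $m$ then has endpoints $-e_-<0<e_+$. Along it, the squared modulus is an affine function of the real part, so $|m|$ lies between $\sqrt{e_-e_+}$ and $e_+$. In particular, $e_-e_+/(e_-+e_+)\le|m|\le e_-+e_+$, and

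$$\sinh\lambda(0)=\frac{|\omega^2-e_-e_+|}{\omega(e_-+e_+)}\le\max\Big\{\frac\omega{|m|},\frac{|m|}\omega\Big\}\le K .$$

We can thus take $L=K+\sqrt{K^2+1}<4.55$. For all such data and every $q>0$,

$$\left|\ln\frac{P^{J}(q)}{P(q)}\right|\le\min\Big\{4.55\,D,\ \frac{D_s}{q}\Big\}.\tag{28}$$

This covers the data obtained from the Pöschl-Teller mass $U/\cosh^2[\alpha(\tau-\tau_b)]$ of Refs. [7,8], with a common value of $\alpha/\sqrt U$. For those data, $-\operatorname{Re}z/\operatorname{Im}z=\sin(\pi\nu)/\sinh(\pi k/\alpha)$, where $\nu(\nu+1)=U/\alpha^2$. The fitted parameters give $0<\nu<1$, so $\operatorname{Re}z<0$.

**Table I.** Upper bounds for $\gamma=0.2375$, from Eqs. (7), (8) and (26)–(28).

| | mLQC-I | mLQC-II |
|---|---|---|
| $D$ | 0.0054 | 0.0241 |
| $D_s$ | 0.0045 | 0.0153 |
| $\lvert\ln(P^J/P)\rvert$, vacuum, all $q$ | 0.0234 | 0.1042 |
| $\lvert\ln(P^J/P)\rvert$, vacuum, at and above half power | 0.0225 | 0.0765 |
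| $\lvert\ln(P^J/P)\rvert$, common data, all $q$ | 0.0246 | 0.1097 |

Finally, we show that the scaling is not exact. Let $y_\pm$ be the real solutions of Eq. (10) with $y_\pm(0)=1$ and $y_\pm'(0)=\pm|m|$. Expanding $f$ in this basis, Eqs. (21) and (23) give, for the vacuum,

$$\partial_g\ln P=-\frac2{|m|}\int_1^\infty E\,\partial_g\ell\,du,\qquad E=y_+'y_-'+Qy_+y_-,\tag{29}$$

where $|E|/|m|=\Gamma\le K$. As $q\to0$, $m$ tends to a real number $m_0>0$ and $f/f(0)$ tends to $y_+$. In this limit, therefore, $y_+>0$ and $y_+'\ge0$.

The function $n=uy_+'/y_+$ then satisfies $u\,dn/du=n-(n^2+1)/(2W)<-(n-1)^2/2$. It would eventually become negative if $n\le1$ at the bounce. Hence $m_0>1$, and $E(0)=1-m_0^2<0$.

While $y_-$ is positive, $E'=s'y_+y_-\le0$. After its zero, both $y_-$ and $y_-'$ are negative, because $y_-/y_+$ decreases. So $E<0$ at all times. Since $\partial_g\ell<0$, dominated convergence in Eq. (29) yields

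$$e^{-4.32D}\le\lim_{q\to0}\frac{P^J(q)}{P(q)}<1 .\tag{30}$$

## V. Discussion

We have studied the non-oscillating PPS of hybrid LQC with the exact mass of the kinetically dominated epoch. The agreement between rescaled spectra, found in Ref. [8] by comparing approximate curves, is now the inequality (26). It controls the ratio of the suppression factors at every wavenumber, including those at which the factors are small. Equation (28) shows that this agreement is a property of the post-bounce dynamics, shared by a large class of states. Equation (30) shows that some dependence on the regularization survives the rescaling: both modified models have a smaller suppression factor in the infrared limit.

We have also proved that the suppression factor is monotone, so that the suppression scale at any given level is unambiguous. Strict monotonicity used only the analytic property (9) and the inequality $s\le1/(4x^2)$. Kinetic domination saturates this inequality at late times, and the constant $1/4$ is precisely what keeps the integrand of Eq. (17) in one quadrant. The argument applies to any other regularization with these two properties.

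Our results have several limitations. We have kept the assumptions of Ref. [8] that backreaction and the preinflationary potential are negligible. The complete PPS inherits the properties of $P$ only up to the correction (20), which ceases to be small near $k_{inf}$. States fixed in the true de Sitter contraction of mLQC-I, such as the one in Ref. [12], do not share their data at the bounce with the other models and are not covered. Lastly, the constants are not optimal, and Eq. (27) bounds the shift in the level of suppression. Converting it into a percentage shift in the wavenumber would require a lower bound on the slope of $P$, which we have not derived.
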